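\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Sch}{\mathcal S}
\newcommand{\eb}{\bar\eta}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{\left[\!\left[#1\right]\!\right]}

\begin{document}

\title[The WASEP with a slow bond]{A short proof of the crossover to the
stochastic Burgers equation for the WASEP with a slow bond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franco, Gon\c calves and Simon showed that the equilibrium density
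fluctuations of the exclusion process with asymmetry $an^{-\gamma}$ and one
bond of strength $\alpha n^{-\beta}$ are governed by the stochastic Burgers
equation if $\gamma=\frac12$, and by an Ornstein-Uhlenbeck process if
$\gamma>\frac12$. The core of their work is a second-order Boltzmann-Gibbs
principle. We derive a sharper form of this principle in a few lines, by
expanding the squared block average into products of two occupation variables
and moving one variable at a time. We then deduce both limit theorems. For
$\beta=\gamma=1$ the stated strength of the noise needs a correction: it does
not depend on $a$.
\end{abstract}

\maketitle

\section{Introduction}

The current of a weakly asymmetric exclusion process (WASEP) contains the
product $\eb(x)\eb(x+1)$ of two centered occupation variables. To obtain a
closed equation for the density fluctuations, this product has to be replaced,
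inside space-time sums, by the square of the block average
$\vec\eta^{\,L}(x)=L^{-1}\sum_{i=1}^L\eb(x+i)$. The estimate that allows this is
the second-order Boltzmann-Gibbs principle of Gon\c calves and Jara \cite{GJ}.
Their proof combines a spectral gap, the equivalence of ensembles and an
iteration over dyadic scales.

Franco, Gon\c calves and Simon \cite{FGS} established the principle when one
bond is slow. They used it to identify the fluctuations for all strengths of the
asymmetry and of the slow bond, the symmetric case being due to \cite{FGN}.
Their argument, developed further in \cite{GJS}, needs no spectral gap. It
splits the error into six terms, one of which is treated by a multi-scale
analysis.

The shortest argument that we know is that of Jara and Moreno Flores
\cite{JM1,JM2}, written for interacting diffusions without a slow bond; see
\cite{BM,H} for versions with several components. In our notation it starts from
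\[
\eb(x)\eb(x+1)-\vec\eta^{\,L}(x)^2
=\eb(x)\big\{\eb(x+1)-\vec\eta^{\,L}(x)\big\}
+\vec\eta^{\,L}(x)\big\{\eb(x)-\vec\eta^{\,L}(x)\big\}.
\]
They bound the first term without any iteration, by collecting the
contributions to each bond and noticing that these are orthogonal. The second
term requires a separate lemma, with correction terms, because its two factors
depend on the same sites. The corresponding step in \cite{FGS} is the subject
of Section 6.3 there.

Our observation is that this second estimate is unnecessary if the square is
expanded first. For $1\le i<j$,
\begin{multline}\label{eq:key}
\eb(x)\eb(x+1)-\eb(x+i)\eb(x+j)\\
=\eb(x)\big\{\eta(x+1)-\eta(x+j)\big\}+\eb(x+j)\big\{\eta(x)-\eta(x+i)\big\}.
\end{multline}
In each term on the right, one variable stays fixed and the other travels along
an interval which does not contain the fixed one. The orthogonality argument of
\cite[Section 5.1]{JM2} therefore applies to both terms, with no weights and no
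corrections. The cost of a move is the electrical resistance of the interval,
so the slow bond requires no case distinction. Averaging over $i$ and $j$ gives
the principle of \cite{FGS} without its logarithmic term.

The only dynamical estimate involved is a special case of the Kipnis-Varadhan
inequality, which we prove by the classical forward-backward martingale argument
(see \cite{LZ} and \cite[Lemma 2.4]{KLO}). It also controls the boundary terms at
the slow bond and yields the energy estimates. Since our bounds are uniform in
time, tightness follows from them as well. No estimate is imported from the
papers above.

Section \ref{sec:not} fixes the notation and Section \ref{sec:res} contains the
statements. In Sections \ref{sec:el} and \ref{sec:lim} the limit theorems are
deduced from the Boltzmann-Gibbs principle, proved in Section \ref{sec:BG}, and
from a local estimate, proved in Section \ref{sec:aux}. These last two sections
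do not depend on Sections \ref{sec:el} and \ref{sec:lim} and can be read first.
The appendix recalls why the Ornstein-Uhlenbeck process is unique.

\section{Notations and definitions}\label{sec:not}

\subsection{The model}
Fix $\alpha>0$, $a\ge0$, $\beta\ge0$ and $\gamma\ge\frac12$, and assume that
either $\gamma>\beta$, or $\gamma=\beta$ and $\alpha\ge a$. The bond $\{z,z+1\}$
has \emph{resistance} $r_z=1$ if $z\ne-1$, and $r_{-1}=n^\beta/\alpha$. Let
$d(x,y)$ be the sum of the resistances of the bonds between $x$ and $y$, so that
\begin{equation}\label{eq:res}
d(x,y)\le|x-y|+n^\beta/\alpha .
\end{equation}
For $\eta\in\{0,1\}^\Z$ and a local function $f$, put
$g_z=\eta(z)-\eta(z+1)$ and
\[
q_z=\frac{g_z^2}{2r_z}+\frac{a\,g_z}{2n^\gamma},\qquad
\mathcal L_nf(\eta)=\sum_{z\in\Z}q_z(\eta)\big\{f(\eta^{z,z+1})-f(\eta)\big\},
\]
where $\eta^{z,z+1}$ is $\eta$ with the values at $z$ and $z+1$ exchanged. We
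consider those $n$ for which the rates $q_z$ are non-negative; this includes all
large $n$. Then $0\le q_z\le1/r_z$.

Let $\eta_t$ be the process with the accelerated generator $n^2\mathcal L_n$, and
let $J_z(t)$ be the net number of jumps from $z$ to $z+1$ up to time $t$. An
exchange across this bond changes $J_z$ by $g_z$, and two exchanges never occur
together. Hence the processes
\begin{equation}\label{eq:Mz}
M_z(t)=J_z(t)-n^2\int_0^tj_z(\eta_s)\,ds,\qquad
j_z=g_zq_z=\frac{g_z}{2r_z}+\frac{a\,g_z^2}{2n^\gamma},
\end{equation}
are orthogonal martingales with
$\langle M_z\rangle_t=n^2\int_0^tq_z(\eta_s)\,ds$.

\subsection{Test functions}
For $\beta<1$, let $\Sch_\beta$ be the Schwartz space $\Sch(\R)$. For
$\beta\ge1$, let $\Sch_\beta$ consist of the functions $\vphi$ that are smooth
off the origin, right-continuous at the origin, have finite seminorms
$\sup_{u\neq0}(1+|u|^\ell)|\vphi^{(k)}(u)|$ for all $k,\ell\ge0$, and satisfy
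\begin{equation}\label{eq:bc}
\vphi^{(2k+1)}(0^+)=\vphi^{(2k+1)}(0^-)
=\alpha\mathbf 1_{\beta=1}\big\{\vphi^{(2k)}(0^+)-\vphi^{(2k)}(0^-)\big\},
\qquad k\ge0 .
\end{equation}
These are Robin conditions for $\beta=1$ and Neumann conditions for $\beta>1$.
The dual space is denoted by $\Sch'_\beta$. We write $\nabla\vphi$ and
$\Delta\vphi$ for the first two derivatives, taken from the right at the origin.
For every $\beta$, the function $\nabla\vphi$ is continuous on $\R$ and
$\Delta\vphi\in\Sch_\beta$. Finally,
$\nabla^n_z\vphi=n\{\vphi(\frac{z+1}n)-\vphi(\frac zn)\}$.

\subsection{Invariant measures}\label{ssec:inv}
Let $\nu_\rho$ be the Bernoulli product measure of density $\rho\in(0,1)$, and
set $\chi=\rho(1-\rho)$ and $\eb(x)=\eta(x)-\rho$. A star will indicate that $a$
is replaced by $-a$. The exchange $\eta\mapsto\eta^{z,z+1}$ preserves $\nu_\rho$
and turns $q_z$ into $q_z^*$. Thus, for local $f,h$ and large $K$,
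\[
\int\big(h\,\mathcal L_nf-f\,\mathcal L_n^*h\big)\,d\nu_\rho
=-\frac a{n^\gamma}\int fh\sum_{|z|\le K}g_z\,d\nu_\rho=0,
\]
because the sum equals $\eta(-K)-\eta(K+1)$. So $\nu_\rho$ is invariant, and the
time reversal of the stationary process has generator $n^2\mathcal L_n^*$.

From now on $\eta_0$ has law $\nu_\rho$. For $f\in L^2(\nu_\rho)$ define the
seminorm
\[
\tn{f}_t=\E\Big[\sup_{s\le t}\Big(\int_0^sf(\eta_u)\,du\Big)^2\Big]^{1/2}.
\]
By stationarity and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:CS}
\tn{f}_t\le t\,\|f\|_{L^2(\nu_\rho)} .
\end{equation}
In particular, bounds on $\tn{\cdot}_t$ pass from finite sums to series that
converge in $L^2(\nu_\rho)$.

\section{Statement of the main results}\label{sec:res}

\subsection{The Boltzmann-Gibbs principle}
Let $Q^L(x)=\vec\eta^{\,L}(x)^2-\chi/L$.

\begin{theorem}\label{thm:BG}
For all $\rho\in(0,1)$, $v\in\ell^2(\Z)$, $t>0$, $L\ge1$ and $n$,
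\[
\tn{\sum_{x}v(x)\big\{\eb(x)\eb(x+1)-Q^L(x)\big\}}_t^2
\le50\,t\,\Big\{\frac Ln+\frac{n^\beta}{\alpha n}+\frac{tn}{L^2}\Big\}\,
\frac1n\sum_xv(x)^2 .
\]
\end{theorem}

This implies \cite[Theorem 3.1]{FGS}, which has no supremum in time on the left
and has an additional term, containing $(\log_2L)^2$, on the right.

\subsection{The limiting processes}
Fix $T>0$. For $\vphi\in\Sch_\beta$ and a process $\Y$ with paths in
$C([0,T],\Sch_\beta')$, put
\begin{align*}
\sigma^2(\vphi)&=\chi\Big\{\|\nabla\vphi\|_2^2
+\mathbf 1_{\beta=1}\frac{\nabla\vphi(0)^2}\alpha\Big\},\\
Z_t(\vphi)&=\Y_t(\vphi)-\Y_0(\vphi)-\frac12\int_0^t\Y_s(\Delta\vphi)\,ds .
\end{align*}
By a white noise we mean a centered Gaussian field with covariance
$\chi\int\vphi\psi$. The two definitions below refer to the natural filtration
of $\Y$.

\begin{definition}\label{def:OU}
$\Y$ is the \emph{Ornstein-Uhlenbeck process} on $\Sch'_\beta$ if $\Y_0$ is a
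white noise and each $Z(\vphi)$ is a martingale of quadratic variation
$t\sigma^2(\vphi)$.
\end{definition}

These properties determine the law of $\Y$; see the appendix.

Now let $\beta<1$. If every $\Y_t$ is a white noise, then $\Y_t(f)$ is defined
for $f\in L^2(\R)$ by isometry. With
$i_\eps(u)=\eps^{-1}\mathbf 1_{(u,u+\eps]}$, set
\[
\A^\eps_{s,t}(\vphi)=\int_s^t\!\!\int_\R\Y_{s'}(i_\eps(u))^2\,
\nabla\vphi(u)\,du\,ds' .
\]

\begin{definition}[\cite{GJ}]\label{def:SBE}
$\Y$ is a \emph{stationary energy solution} of
\begin{equation}\label{eq:SBE}
d\Y_t=\tfrac12\Delta\Y_t\,dt+a\nabla\Y_t^2\,dt+\sqrt\chi\,\nabla d\mathcal W_t
\end{equation}
if every $\Y_t$ is a white noise and the following hold.
\begin{enumerate}
\item There is a constant $\kappa$ such that, for all $\vphi\in\Sch(\R)$, $s<t$
and $0<\delta<\eps<1$,
\begin{align}
\E\Big[\Big(\int_s^t\Y_u(\Delta\vphi)\,du\Big)^2\Big]
&\le\kappa(t-s)\|\nabla\vphi\|_2^2,\label{eq:E1}\\
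\E\big[\big(\A^\eps_{s,t}(\vphi)-\A^\delta_{s,t}(\vphi)\big)^2\big]
&\le\kappa(t-s)\eps\|\nabla\vphi\|_2^2 .\label{eq:E2}
\end{align}
\item With $\A_t(\vphi)$ the $L^2$ limit of $\A^\eps_{0,t}(\vphi)$ as
$\eps\to0$, the process $Z_t(\vphi)+a\A_t(\vphi)$ is a continuous martingale of
quadratic variation $t\chi\|\nabla\vphi\|_2^2$.
\end{enumerate}
\end{definition}

\subsection{The density fluctuation field}
Let $\Y^n(\vphi)=n^{-1/2}\sum_x\vphi(\frac xn)\eb(x)$, and let $\Y^n_t(\vphi)$ be
its value at $\eta_t$. As in \cite[Theorems 3.6 and 3.7]{FGS}, we state the limit
theorems at density $\frac12$. Other densities are treated in Section
\ref{ssec:rho}.

\begin{theorem}\label{thm:OU}
Let $\rho=\frac12$ and $\gamma>\frac12$. Then $\Y^n$ converges in law, in the
Skorokhod space $D([0,T],\Sch'_\beta)$, to the Ornstein-Uhlenbeck process.
\end{theorem}

\begin{theorem}\label{thm:SBE}
Let $\rho=\frac12$ and $\gamma=\frac12$, so that $\beta\le\frac12$. Then $\Y^n$
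is tight in $D([0,T],\Sch'(\R))$, and all its limit points are stationary energy
solutions of \eqref{eq:SBE}.
\end{theorem}

\begin{remark}
These statements correct those of \cite{FGS} (arXiv version) in two places.

(a) For $\beta=\gamma=1$, the variance in \cite{FGS} has the extra term
$\chi a\nabla\vphi(0)^2/\alpha^2$, which cannot be present. Indeed, any limit of
$\Y^n_t$ is a white noise. By \eqref{eq:cond}, the variance of $\Y_t(\vphi)$ can
stay constant only if the noise has variance $-\chi\int\vphi\Delta\vphi$, and this
equals $\sigma^2(\vphi)$ by an integration by parts. The extra term comes from
the formula for the quadratic variation in \cite[Section 4.4]{FGS}, which has
$\eta(0)(1-\eta(-1))$ in place of the centered function $g_{-1}$.

(b) The sign of $a\A_t$ in Definition \ref{def:SBE} is the one obtained by
testing \eqref{eq:SBE} against $\vphi$. It is reversed in
\cite[Definition 3.1]{FGS}.
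\end{remark}

\section{Elements of proof}\label{sec:el}

Let $\rho=\frac12$, fix $\vphi\in\Sch_\beta$, and write $\psi=\nabla\vphi$.
Constants $C$ may depend on $\vphi$, $T$ and the parameters of the model, but not
on $n$.

\subsection{Martingale decomposition}
Conservation of particles gives
\[
\Y^n_t(\vphi)-\Y^n_0(\vphi)=n^{-3/2}\sum_z\nabla^n_z\vphi\,J_z(t).
\]
Insert \eqref{eq:Mz}, and use $g_z^2=\frac12-2\eb(z)\eb(z+1)$ and
$\sum_z\nabla^n_z\vphi=0$. The result is
\begin{equation}\label{eq:dec}
\Y^n_t(\vphi)-\Y^n_0(\vphi)-\frac12\int_0^t\Y^n_s(\Delta\vphi)\,ds
=\M^n_t+\int_0^t(R_n+B_n)(\eta_s)\,ds,
\end{equation}
where $\M^n_t=n^{-3/2}\sum_z\nabla^n_z\vphi\,M_z(t)$ and
\[
R_n=\frac{\sqrt n}2\sum_z\frac{\nabla^n_z\vphi}{r_z}\,g_z-\frac12\Y^n(\Delta\vphi),
\qquad
B_n=-an^{\frac12-\gamma}\sum_z\nabla^n_z\vphi\;\eb(z)\eb(z+1).
\]

\subsection{Effects of the slow bond}

\begin{proposition}\label{prop:R}
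$\tn{R_n}_T\to0$.
\end{proposition}

\begin{proof}
The function $\psi$ is continuous, and smooth on each closed half-line. A
summation by parts and Taylor's formula therefore give
\begin{equation}\label{eq:sbp}
\sqrt n\sum_z\psi\big(\tfrac{z+1}n\big)g_z
=\frac1{\sqrt n}\sum_x\nabla^n_x\psi\;\eb(x)
=\Y^n(\Delta\vphi)+O(n^{-1})\quad\text{in }L^2(\nu_\rho).
\end{equation}
Put $e_z=\nabla^n_z\vphi/r_z-\psi(\frac{z+1}n)$. By \eqref{eq:CS} and Lemma
\ref{lem:KV} with constant coefficients,
\[
\tn{R_n}_T^2\le\frac Cn\sum_zr_ze_z^2+\frac C{n^2}.
\]
The bonds $z\neq-1$ contribute $O(n^{-2})$. At the slow bond,
$e_{-1}=\alpha n^{1-\beta}\{\vphi(0)-\vphi(-\frac1n)\}-\psi(0)$. This is $O(1)$
for $\beta<1$. By \eqref{eq:bc} it is $O(n^{-1})$ for $\beta=1$ and
$O(n^{1-\beta})$ for $\beta>1$. In each case $n^{\beta-1}e_{-1}^2\to0$.
\end{proof}

\begin{proposition}\label{prop:B}
If $\gamma>\frac12$, then $\tn{B_n}_T\to0$.
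\end{proposition}

\begin{proof}
The fourth moment of $\vec\eta^{\,L}(x)$ is $O(L^{-2})$. Hence, by the triangle
inequality,
\begin{equation}\label{eq:static}
\Big\|\sum_xv(x)Q^L(x)\Big\|_{L^2(\nu_\rho)}\le\frac CL\sum_x|v(x)| .
\end{equation}
Apply this bound and Theorem \ref{thm:BG} with $L=n$ and
$v(z)=\nabla_z^n\vphi\,\mathbf 1_{z\ne-1}$. The part of $B_n$ with $z\ne-1$ then
has squared seminorm at most $Cn^{1-2\gamma}(1+n^{\beta-1})$, which tends to zero
since $\gamma>\frac12$ and $\gamma\ge\beta$.

The coefficient $\nabla^n_{-1}\vphi$ is $O(1)$ if $\beta<1$. Otherwise it is
$O(n)$ and $\gamma\ge1$. In both cases
$n^{\frac12-\gamma}|\nabla^n_{-1}\vphi|\le C\sqrt n$, so the remaining term has
seminorm $O(n^{-1/6})$ by Proposition \ref{prop:loc}.
\end{proof}

\subsection{Quadratic variation}

\begin{lemma}\label{lem:QV}
For each $t\le T$, $\langle\M^n\rangle_t\to t\sigma^2(\vphi)$ in $L^2$.
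\end{lemma}

\begin{proof}
We have
$\langle\M^n\rangle_t=\int_0^tn^{-1}\sum_z(\nabla^n_z\vphi)^2q_z(\eta_s)\,ds$,
and $q_z$ has mean $\chi/r_z$. The part of the integrand with $z\ne-1$ has
variance $O(n^{-1})$, and its mean tends to $\chi\|\psi\|_2^2$.

Since $q_{-1}\le\alpha n^{-\beta}$, the term $z=-1$ is $O(n^{-1})$ for $\beta<1$
and $O(n^{1-\beta})$ for $\beta>1$. For $\beta=1$ it equals
$\{\psi(0)^2/\alpha^2+o(1)\}\,nq_{-1}$, by \eqref{eq:bc}. The function
$nq_{-1}-\alpha\chi$ is a linear combination of $\eb(-1)$, $\eb(0)$ and
$\eb(-1)\eb(0)$ with bounded coefficients. Its time integral tends to zero by
Proposition \ref{prop:loc}.
\end{proof}

\section{Proof of Theorems \ref{thm:OU} and \ref{thm:SBE}}\label{sec:lim}

We use two general results.
\begin{itemize}
\item \emph{Mitoma's criterion} \cite{Mi}. If $E$ is a nuclear Fr\'echet space, a
sequence of processes in $D([0,T],E')$ is tight, and relatively compact in law,
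provided that its evaluation at each $\vphi\in E$ is tight. The space
$\Sch_\beta$ is of this kind, by the appendix.
\item \emph{The martingale central limit theorem} \cite[Theorem 7.1.4]{EK}.
Consider square-integrable martingales started at $0$, with jumps bounded by
constants tending to $0$. If their brackets are continuous and converge in
probability to $t\sigma^2$ for each $t$, then the martingales converge in law to
a Brownian motion of variance $\sigma^2$.
\end{itemize}

\subsection{Tightness}
Call a sequence of real processes \emph{$C$-tight} if it is tight and its limit
points are continuous. By the criterion in terms of the modulus of continuity,
this property is stable under sums. It also holds for any sequence that can be
approximated arbitrarily well, in $\limsup_n\E\sup_t|\cdot|$, by $C$-tight ones.
Moreover,
\begin{equation}\label{eq:Ct}
\sup_n\|f_n\|_{L^2(\nu_\rho)}<\infty\quad\Longrightarrow\quad
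\int_0^\cdot f_n(\eta_s)\,ds\ \text{ is $C$-tight},
\end{equation}
since the $\frac12$-H\"older constant of the integral is at most
$(\int_0^Tf_n(\eta_s)^2ds)^{1/2}$.

Consider the terms of \eqref{eq:dec}. The variables $\Y^n_0(\vphi)$ are bounded
in $L^2$, and \eqref{eq:Ct} applies to $\Y^n(\Delta\vphi)$. The jumps of $\M^n$
are at most $2\|\vphi\|_\infty/\sqrt n$, so by Lemma \ref{lem:QV} it converges to
a Brownian motion of variance $\sigma^2(\vphi)$. The integral of $R_n$ vanishes
uniformly in time, and so does that of $B_n$ if $\gamma>\frac12$.

If $\gamma=\frac12$, the integral of $B_n$ is $-a\A^n_t$. Here $\A^n_t$ and
$\A_t^{\eps,n}$ denote the integrals along $(\eta_s)_{s\le t}$ of
\[
\sum_x\nabla^n_x\vphi\;\eb(x)\eb(x+1)\qquad\text{and}\qquad
\sum_x\nabla^n_x\vphi\;Q^{\lfloor\eps n\rfloor}(x),
\]
respectively. As $\beta<1$, Theorem \ref{thm:BG} gives
\begin{equation}\label{eq:app}
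\limsup_{n\to\infty}\E\Big[\sup_{s\le t}\big(\A^n_s-\A^{\eps,n}_s\big)^2\Big]
\le50\,t\,\eps\,\|\psi\|_2^2 .
\end{equation}
For fixed $\eps$, the sequence $\A^{\eps,n}$ is $C$-tight by \eqref{eq:static}
and \eqref{eq:Ct}. Hence so is $\A^n$.

In all cases $\Y^n(\vphi)$ is $C$-tight. Thus $\Y^n$ is tight and its limit points
have continuous paths.

\subsection{Characterization of limit points}\label{ssec:char}
Let $\Y$ be a limit point. Every $\Y_t$ is a white noise, by the central limit
theorem for independent variables. Along a further subsequence,
$(\Y^n,\M^n)$ converges in law to a pair $(\Y,\M)$, where $\M$ is a Brownian
motion of variance $\sigma^2(\vphi)$. Since $\M^n_T$ is bounded in $L^2$, the
martingale property passes to the limit, and $\M$ is a martingale for the
filtration of $(\Y,\M)$. It remains to express $\M$ in terms of $\Y$.

\begin{proof}[Proof of Theorem \ref{thm:OU}]
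By \eqref{eq:dec} and Propositions \ref{prop:R} and \ref{prop:B}, we have
$\M=Z(\vphi)$. So every limit point satisfies Definition \ref{def:OU}, which
determines its law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SBE}]
We first check that $\A^{\eps,n}$ converges to $\A^\eps_{0,\cdot}(\vphi)$, jointly
with $(\Y^n,\M^n)$. With $L=\lfloor\eps n\rfloor$, and because
$\sum_x\nabla^n_x\vphi=0$,
\[
\A^{\eps,n}_t=\int_0^t\frac1n\sum_x\nabla^n_x\vphi\;
\Y^n_s\big(i_{L/n}(\tfrac xn)\big)^2\,ds .
\]
Given $\theta\in(0,1)$, choose finitely many disjoint bounded intervals $I_k$
and functions $f_k\in\Sch(\R)$ such that $\|i_\eps(u)-f_k\|_2\le\theta$ for
$u\in I_k$, and such that the integral of $|\psi|$ outside $\bigcup_kI_k$ is at
most $\theta$. Consider the continuous functional
\[
\Phi_t(\Y)=\sum_k\Big(\int_{I_k}\psi\Big)\int_0^t\Y_s(f_k)^2\,ds .
\]
We have $\E|\Y_s(f)^2-\Y_s(h)^2|\le\chi\|f-h\|_2\|f+h\|_2$, and the same holds for
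$\Y^n_s$ with Riemann sums in place of integrals. Therefore
\[
\E\sup_t\big|\A^\eps_{0,t}(\vphi)-\Phi_t(\Y)\big|
+\limsup_n\E\sup_t\big|\A^{\eps,n}_t-\Phi_t(\Y^n)\big|\le C(\eps)\,\theta,
\]
and the joint convergence follows by letting $\theta\to0$.

Upper bounds on second moments are preserved by convergence in law. Using
\eqref{eq:app} for $\eps$ and for $\delta$, together with the stationarity of
$\eta_t$, we obtain \eqref{eq:E2} with $\kappa=200$. By \eqref{eq:sbp} and Lemma
\ref{lem:KV}, the left side of \eqref{eq:E1} is at most
\[
\lim_{n\to\infty}\frac{25(t-s)}n\sum_zr_z\,\psi\big(\tfrac{z+1}n\big)^2
=25(t-s)\|\psi\|_2^2 .
\]
Finally, \eqref{eq:dec}, Proposition \ref{prop:R} and \eqref{eq:app} give
\[
\E\big[\big(Z_t(\vphi)+a\A^\eps_{0,t}(\vphi)-\M_t\big)^2\big]
\le50\,a^2t\,\eps\,\|\psi\|_2^2 .
\]
Letting $\eps\to0$, we conclude that $Z_t(\vphi)+a\A_t(\vphi)=\M_t$.
\end{proof}

\subsection{Other densities}\label{ssec:rho}
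The limit theorems are proved in \cite{FGS} for $\rho=\frac12$, with the comment
that they extend to all $\rho$ in a frame of velocity
$b_n=a(1-2\rho)n^{1-\gamma}$. We used the value of $\rho$ only in the formula for
$g_z^2$, whose general form is
\[
g_z^2=2\chi+(1-2\rho)\{\eb(z)+\eb(z+1)\}-2\eb(z)\eb(z+1).
\]
The integrand on the right of \eqref{eq:dec} thus gains the term
\[
K_n=\frac{b_n}{2\sqrt n}\sum_z\nabla^n_z\vphi\,\{\eb(z)+\eb(z+1)\}.
\]

\emph{If $\beta<1$, both theorems hold for every $\rho$ for the field
$\vphi\mapsto\Y^n_t(\vphi_t)$, where $\vphi_t=\vphi(\cdot-b_nt)$.}
Indeed, the time derivative of $\vphi_s$ adds $-b_n\Y^n(\nabla\vphi_s)$ to the
integrand, and this cancels $K_n$ up to $O(|b_n|/n)$ in $L^2(\nu_\rho)$. The
proofs of \eqref{eq:CS}, \eqref{eq:Ct} and Section \ref{sec:BG} apply unchanged to
deterministic time-dependent coefficients, with $t\sum_xv(x)^2$ replaced by
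$\int_0^t\sum_xv_s(x)^2ds$. All our Taylor and Riemann sum estimates are uniform
over the translates of $\vphi$. The proofs above therefore go through, with
$\frac xn$ replaced by $\frac xn-b_ns$ in Section \ref{ssec:char}.

\emph{If $\beta\ge1$ and $\gamma>1$, Theorem \ref{thm:OU} holds for every $\rho$
with no change of frame.} Indeed, $\tn{K_n}_T\le C|b_n|\to0$, by \eqref{eq:CS} for
the bonds $z\ne-1$ and by Proposition \ref{prop:loc} for the slow bond.

When $\beta=\gamma=1$ and $a(1-2\rho)\ne0$, the velocity is of order one, and a
moving frame would carry the jump of $\vphi$ away from the slow bond. We make no
claim in that case.

\section{Proof of the Boltzmann-Gibbs principle}\label{sec:BG}

In this section and the next, $\rho\in(0,1)$ is arbitrary.

\subsection{The Kipnis-Varadhan inequality}

\begin{lemma}\label{lem:KV}
Let $F_z$ be finitely many local functions, where $F_z$ depends on neither
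$\eta(z)$ nor $\eta(z+1)$. Then
\[
\tn{\sum_zF_zg_z}_t^2\le\frac{25\,t}{n^2}\sum_zr_z\int F_z^2\,d\nu_\rho .
\]
\end{lemma}

\begin{proof}
Let $N(s)=\sum_zr_z\int_0^sF_z(\eta_{u-})\,dM_z(u)$, and let $N^*$ be the
martingale built in the same way from the reversed process
$(\eta_{(t-s)-})_{s\le t}$. Since $q_z,q_z^*\le1/r_z$, the second moments of
$N(t)$ and $N^*(t)$ are at most $n^2t\sum_zr_z\int F_z^2\,d\nu_\rho$.

Time reversal changes the direction of each jump, and $F_z$ takes the same value
before and after a jump across $\{z,z+1\}$. Hence the integrals with respect to
the $J_z$ cancel in the sum below. As $r_z(j_z+j_z^*)=g_z$, we are left with
\[
N(s)+N^*(t)-N^*(t-s)=-n^2\int_0^s\sum_z(F_zg_z)(\eta_u)\,du
\]
for all but finitely many $s\le t$. Doob's inequality gives the claim, with the
constant $(2+1+2)^2$.
\end{proof}

\subsection{Moving one variable}

\begin{lemma}\label{lem:move}
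Let $k,\ell,m\in\Z$, with $k$ outside the closed interval with endpoints $\ell$
and $m$. For $v\in\ell^2(\Z)$,
\[
\tn{\sum_xv(x)\,\eb(x+k)\big\{\eta(x+\ell)-\eta(x+m)\big\}}_t^2
\le\frac{25\chi t}{n^2}\sum_xv(x)^2\,d(x+\ell,x+m).
\]
\end{lemma}

\begin{proof}
We may assume that $\ell\le m$ and, by \eqref{eq:CS}, that $v$ has finite
support. Since $\eta(x+\ell)-\eta(x+m)=\sum_{x+\ell\le z<x+m}g_z$, the function
on the left is $\sum_zF_zg_z$, where
\[
F_z=\sum_{x\,:\;x+\ell\le z<x+m}v(x)\,\eb(x+k).
\]
By the assumption on $k$, this function involves neither $\eta(z)$ nor
$\eta(z+1)$. Its summands are independent and centered, so
$\sum_zr_z\int F_z^2\,d\nu_\rho=\chi\sum_xv(x)^2d(x+\ell,x+m)$. Now apply Lemma
\ref{lem:KV}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BG}}
The function to be estimated is $L^{-2}\sum_{i,j=1}^LD_{ij}$, where
\[
D_{ij}=D_{ji}=\sum_xv(x)\big\{\eb(x)\eb(x+1)-\eb(x+i)\eb(x+j)
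+\chi\mathbf 1_{i=j}\big\}.
\]
Write $|v|^2=\sum_xv(x)^2$. For $i<j$, Lemma \ref{lem:move} applies to both terms
on the right of \eqref{eq:key}, because $0\notin[1,j]$ and $j\notin[0,i]$. With
\eqref{eq:res} and $\chi\le\frac14$, it gives
\[
\tn{D_{ij}}_t\le\frac5n\sqrt{t\,(L+n^\beta/\alpha)}\;|v| .
\]
For $i=j$, note that the functions $\eb(x)\eb(x+1)$ and
$\eb(y)^2-\chi=(1-2\rho)\eb(y)$, $x,y\in\Z$, are orthogonal and have norm at most
$\frac12$. So $\tn{D_{ii}}_t\le t|v|$ by \eqref{eq:CS}. There are only $L$ diagonal
terms, and the triangle inequality yields
\[
\tn{\frac1{L^2}\sum_{i,j=1}^LD_{ij}}_t
\le\Big\{\frac5n\sqrt{t\,(L+n^\beta/\alpha)}+\frac tL\Big\}\,|v| .
\]
Squaring gives the theorem. \qed

\section{An auxiliary estimate}\label{sec:aux}

\begin{proposition}\label{prop:loc}
There is a constant $C=C(T)$ such that
\[
\tn{\eb(-1)\eb(0)}_T\le Cn^{-2/3},\qquad
\tn{\eb(-1)}_T+\tn{\eb(0)}_T\le Cn^{-1/2}.
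\]
\end{proposition}

\begin{proof}
We move the variables away from the slow bond, so that it is never crossed. For
$0\le i,j<L$,
\[
\eb(-1)\eb(0)-\eb(-1-i)\eb(j)
=\eb(-1)\{\eta(0)-\eta(j)\}+\eb(j)\{\eta(-1)-\eta(-1-i)\}.
\]
By Lemma \ref{lem:move} with $v=\mathbf 1_{\{0\}}$, this function has seminorm at
most $C\sqrt L/n$. The average of $\eb(-1-i)\eb(j)$ over $i$ and $j$ has
$L^2$ norm $\chi/L$. Hence $\tn{\eb(-1)\eb(0)}_T\le C(\sqrt L/n+1/L)$, and we take
$L=\lceil n^{2/3}\rceil$.

Likewise, Lemma \ref{lem:KV} gives $\tn{\eta(0)-\eta(j)}_T\le Cn^{-1/2}$ for
$0\le j<n$, and the average of $\eb(j)$ over these $j$ has $L^2$ norm
$\sqrt{\chi/n}$. For $\eb(-1)$, use the sites to its left.
\end{proof}

\appendix
\section{Semi-group tools}

The facts below are standard and do not involve the particle system. The
reflection argument follows \cite{FGN} and \cite[Appendix A]{FGS}, and the
uniqueness argument is that of Holley and Stroock \cite{HS}.

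Let $\beta\ge1$ and $\lambda=2\alpha\mathbf 1_{\beta=1}$. For $u>0$ put
$\vphi_\pm(u)=\vphi(u)\pm\vphi(-u)$ and $w=\lambda\vphi_--\vphi_-'$. The conditions
\eqref{eq:bc} say exactly that the odd derivatives of $\vphi_+$ and the even
derivatives of $w$ vanish at $0$. Equivalently, the even extension of $\vphi_+$
and the odd extension of $w$ are Schwartz functions. Let $U\vphi$ be the sum of
these extensions. Since $\vphi_-(u)=\int_0^\infty e^{-\lambda y}w(u+y)\,dy$, the
map $U:\Sch_\beta\to\Sch(\R)$ is a topological isomorphism, and it commutes with
$\Delta$. For $\beta<1$, let $U$ be the identity. In all cases $\Sch_\beta$ is a
nuclear Fr\'echet space, on which $\frac12\Delta$ generates the semi-group
$P_t=U^{-1}e^{t\Delta/2}U$.

Let $\Y$ satisfy Definition \ref{def:OU}. Fix $s<t$, put $f_u=P_{t-u}\vphi$, and
take a partition $(s_k)$ of $[s,t]$. Then
\begin{multline*}
\Y_t(\vphi)-\Y_s(f_s)=\sum_k\big\{Z_{s_{k+1}}(f_{s_k})-Z_{s_k}(f_{s_k})\big\}\\
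+\frac12\sum_k\int_{s_k}^{s_{k+1}}
\big\{\Y_u(\Delta f_{s_k})-\Y_{s_{k+1}}(\Delta f_u)\big\}\,du .
\end{multline*}
The map $(u,u')\mapsto\Y_u(\Delta f_{u'})$ is jointly continuous by the
Banach-Steinhaus theorem, so the second sum vanishes with the mesh. By L\'evy's
theorem, each term of the first sum is Gaussian and independent of the past.
Therefore, conditionally on the past up to time $s$,
\begin{equation}\label{eq:cond}
\Y_t(\vphi)\ \text{ has law }\
\mathcal N\Big(\Y_s(P_{t-s}\vphi),\ \int_0^{t-s}\sigma^2(P_u\vphi)\,du\Big).
\end{equation}
Together with the law of $\Y_0$, this determines the law of $\Y$.

\end{document}
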